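\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gloo}{\mathrm{gl}(1\vert 1)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ac}{\widehat{\mathcal{A}}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\Cc}{\widehat{\mathcal{C}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf The Drinfeld associator of $\gloo$\\ from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J.\ Lieberum's formula for the even Drinfeld
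associator of $\gloo$, in its general form for an algebra of trivalent
diagrams. The hexagon equation implies that two elements of this algebra
are conjugate. The formula says that they have the same trace in a
representation by $2\times 2$-matrices. No invariant of knots or graphs is
needed. We also write the solution of Lieberum's equation in closed form.
\end{abstract}

\section*{Introduction}

Associators were invented by Drinfeld for the study of quasi-Hopf algebras,
and they are the main ingredient of the combinatorial description of the
Kontsevich integral. Drinfeld's proof that even associators with rational
coefficients exist (\cite{Dri}) does not provide a formula for them. In 2002
Lieberum found a formula for their image in an algebra of trivalent diagrams
modelled on the Lie superalgebra $\gloo$ (\cite{Lie}).

Lieberum's algebra $\Cn(3)$ has coefficients in
$\Q[d_1^{\pm1},d_2^{\pm1},d_3^{\pm1}]$. We recall it in Section~\ref{s:C},
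together with the completed subalgebras $\Cc^0(3)\subset\Cc^+(3)$.
Throughout the paper we write
\begin{gather*}
a=d_1+d_2,\qquad b=d_2+d_3,\qquad s=d_1+d_2+d_3,\qquad k^2=-d_1d_2d_3s,\\
C=d_1d_3-d_2s,\qquad D=a^2+b^2,\qquad E=a^2b^2,\qquad
\varphi(x)=\frac{2\sinh(x/2)}{x}.
\end{gather*}
Notice that $ab=d_1d_3+d_2s$. Square roots of power series are taken with
constant term~$1$. We prove the main theorem of~\cite{Lie}, including the
existence and uniqueness of the associator to which it refers.

\begin{theorem}[Lieberum]\label{t:F}
(1) Exactly one series $F\in\Q[[d_1,d_2,d_3]]$ satisfies
\begin{equation}\label{e:F}
\cosh(Fk)+d_1d_3\,\frac{\sinh(Fk)}{k}
=\sqrt{\frac{\varphi(d_2)\,\varphi(d_1+d_2+d_3)}
{\varphi(d_1+d_2)\,\varphi(d_2+d_3)}}\,,
\end{equation}
and this series lies in $\Q[[C,D,E]]$.

(2) The element $\Phi=\exp\left(F\cdot[t^{12},t^{23}]\right)$ is the image of
every even horizontal group-like Drinfeld associator. In particular, it is a
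Drinfeld associator in~$\Cc^0(3)$.

(3) If $G\in\Q[[d_1,d_2,d_3]]$ and
$\exp\left(G\cdot[t^{12},t^{23}]\right)\in\Cc^+(3)$ is a Drinfeld associator,
then $G=F$.
\end{theorem}

The weight system of $\gloo$ sends $\Phi$ to an even associator in a
completion of $U(\gloo)^{\otimes3}$. P.\ Vogel solved equation~(\ref{e:F}) by
a double series (see~\cite{Lie}). A single series is enough.

\begin{coro}\label{c:F}
We have
$$
F=\frac{\operatorname{arsinh}(kS)}{k}
=\sum_{m=0}^\infty\binom{-1/2}{m}\frac{k^{2m}S^{2m+1}}{2m+1},
$$
where $S$ is the power series
$$
S=\frac{\sqrt{\varphi(d_2)\varphi(s)}-\sqrt{\varphi(d_1)\varphi(d_3)}}
{ab\,\sqrt{\varphi(a)\varphi(b)}}=\frac1{24}+\ldots\ .
$$
\end{coro}

Lieberum obtains equation~(\ref{e:F}) by evaluating an invariant of a planar
tetrahedron in two ways. For this he constructs a tensor functor on colored
trivalent graphs, extends the Kontsevich integral to such graphs, uses its
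value on the trivial knot, and computes $6j$-symbols of $\gloo$
(\cite{Lie}, Sections~4 to~10). For the uniqueness of $F$ he uses a basis
of~$\Cn(n)$ and the theory of twists. We replace these steps by the
computation of one trace (Proposition~\ref{p:trace}), which does not even
involve the pentagon equation. For the existence of $F$ we follow his plan
and combine Drinfeld's theorem with some commutator identities. These
identities (Lemma~\ref{l:ad}) and the compatibility of the weight system with
$\Cn(n)$ (Lemma~\ref{l:W}) appear in~\cite{Lie} as Lemma~14 and as a part of
Lemma~18, where the latter rests on~\cite{FKV}. We give short direct proofs of
both. Apart from standard properties of diagrams and weight systems, the only
result that we quote is Drinfeld's theorem, which is also quoted
in~\cite{Lie}.

Associators have been evaluated on $2\times2$-matrices before. Marin computed
the representations of Iwahori--Hecke algebras given by even associators
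(\cite{Mar}). The closest result is due to Furusho (\cite{Fu1}, Theorems~0.4
and~3.3). Using the Ohno--Zagier relation, he expresses the value of any
associator on two matrices in terms of its gamma function. His matrices agree
with ours up to a change of variables, a scalar summand, and a rescaling of
the basis. Our argument treats only the even case, and there it needs neither
that relation nor gamma functions. The idea of reading off connection
coefficients in rank two from the eigenvalues of three monodromies goes back to
Riemann's work on the hypergeometric equation. In metabelian quotients,
associators have been computed directly from their equations by Kurlin
(\cite{Kur}) and, by comparing two hexagons as we do, by Furusho (\cite{Fu2}).

Sections~\ref{s:A} and~\ref{s:C} contain the definitions and the conjugacy
relation. In Section~\ref{s:assoC} we show that even associators take the form
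$\exp(G\cdot[t^{12},t^{23}])$ in $\Cc^0(3)$. Section~\ref{s:W} provides the
matrices. Theorem~\ref{t:F} and Corollary~\ref{c:F} are proved in
Section~\ref{s:proof}.

\section{Drinfeld associators in $\Ac(3)$}\label{s:A}

Let $I_1,\ldots,I_n$ be vertical intervals, oriented downwards. A
{\em trivalent diagram} is a graph with cyclically oriented trivalent vertices
and with univalent vertices, called {\em legs}, that are glued to distinct
interior points of the intervals. Each component of the graph must have a leg.
The degree is half the number of vertices. Let $\A(n)$ be the $\Q$-span of
these diagrams modulo the relation
\begin{itemize}
\item[(STU)] the difference between the two orders of two adjacent legs is the
diagram in which their edges merge at a new trivalent vertex before they reach
the interval.
\end{itemize}
Stacking makes $\A(n)$ a graded algebra, whose completion is denoted
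by~$\Ac(n)$. It is spanned by chord diagrams, that is, by diagrams without
trivalent vertices. Reversing the orientation of a vertex changes the sign of
a diagram; this is relation~(AS). See~\cite{BN1} for these facts and for the
following one.
\begin{itemize}
\item[(Inv)] Let $X$ be a union of components of a diagram, and assume that the
legs of $X$ lie in a horizontal strip containing no other leg. Let $\ell$ be a
leg outside~$X$. Then the sum of the $n$ ways of placing $\ell$ just above $X$
equals the sum of the $n$ ways of placing $\ell$ just below~$X$.
\end{itemize}
Indeed, we may assume that $X$ is a chord diagram. By (STU) the difference of
the two sums has one term for each leg of $X$, and the two terms that belong to
a chord cancel by~(AS).

Let $t^{ij}=t^{ji}$ be the chord between $I_i$ and $I_j$, where $i=j$ is
allowed. Relation (Inv) with $X=t^{ii}$ shows that $t^{ii}$ is central.
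Applied to both ends of a chord, it shows that $\sum_{i,j}t^{ij}$ is central.
Hence $t^{12}+t^{13}+t^{23}$ is central in~$\A(3)$.

We write $\Phi^{ijl}$ for the result of giving the labels $i,j,l$ to the
intervals $1,2,3$ of~$\Phi$. A {\em Drinfeld associator} is an element
$\Phi\in\Ac(3)$ that satisfies the pentagon equation, is mapped to $1$ by the
three counits, and satisfies
\begin{gather}
e^{(t^{13}+t^{23})/2}
=\Phi^{312}\,e^{t^{13}/2}\,(\Phi^{132})^{-1}\,e^{t^{23}/2}\,\Phi,
\label{e:hex}\\
\Phi\,\Phi^{321}=1\label{e:inv}
\end{gather}
(\cite{Lie}, Definition~3). We will compute only with these two equations.
An associator is {\em even, horizontal, and group-like} if it equals
$\exp(p(t^{12},t^{23}))$ for a Lie series $p$ all of whose terms have even
degree. The next statement is due to Drinfeld (\cite{Dri}, Theorem~A$''$; see
also \cite{BN2}, Corollary~4.2).

\begin{fact}\label{f:Dri}
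The algebra $\Ac(3)$ contains an even horizontal group-like Drinfeld
associator.
\end{fact}

The following consequence of the hexagon equation is well known (compare
\cite{Fu1}, Section~2).

\begin{lemma}\label{l:conj}
If $\Phi$ satisfies equations~(\ref{e:hex}) and~(\ref{e:inv}), then
$\Phi^{-1}e^{-t^{23}}\Phi\;e^{t^{13}+t^{23}}$ is conjugate to~$e^{t^{13}}$.
\end{lemma}

\begin{proof}
Equation~(\ref{e:inv}) gives $\Phi^{lji}=(\Phi^{ijl})^{-1}$. Therefore,
exchanging the labels $1$ and $2$ turns equation~(\ref{e:hex}) into
$$
e^{(t^{13}+t^{23})/2}
=\Phi^{-1}\,e^{t^{23}/2}\,\Phi^{132}\,e^{t^{13}/2}\,(\Phi^{312})^{-1}.
$$
Multiply this on the right by equation~(\ref{e:hex}). With
$g=(\Phi^{132})^{-1}e^{t^{23}/2}\Phi$ the result is
$e^{t^{13}+t^{23}}=\Phi^{-1}e^{t^{23}}\Phi\cdot g^{-1}e^{t^{13}}g$.
\end{proof}

\section{The $\Lambda(n)$-algebra $\Cn(n)$}\label{s:C}

Let $\Lambda(n)=\Q[d_1^{\pm1},\ldots,d_n^{\pm1}]$ with $\deg d_i=1$. To add a
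{\em hair} to an edge of a diagram means to subdivide the edge by a new
trivalent vertex and to join this vertex to a new leg. The orientation of the
new vertex is given by the side of the edge on which the hair is drawn.
Several hairs on one edge are always drawn on the same side. The two relations
below are given by pictures in~\cite{Lie}. We state them in words, in the form
in which they are applied in Sections~2 and~3 of that paper.

\begin{defi}
The graded $\Lambda(n)$-algebra $\Cn(n)$ is obtained from
$\Lambda(n)\otimes_\Q\A(n)$ by imposing the following relations.
\begin{itemize}
\item[(CL1A)] Replace a hair that ends on $I_i$ by three consecutive hairs
that end at adjacent points in the same place. Take the mean of the two
diagrams in which the three legs appear in the order of the hairs and in the
opposite order. The result is $d_i^2$ times the original diagram.
\item[(CL2A)] To an edge that joins two trivalent vertices add two hairs,
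ending at any points of $I_i$ and $I_j$. The result is $d_id_j$ times the
original diagram.
\end{itemize}
\end{defi}

We call a hair {\em inner} if it has been added to an edge that joins two
trivalent vertices. Let $X_i$ be a diagram with an inner hair that ends on
$I_i$, and let $X_j$ be obtained by moving the leg of this hair to any point of
$I_j$, where $j=i$ is allowed. Then
\begin{equation}\label{e:move}
d_j\,X_i=d_i\,X_j .
\end{equation}
To see this, put three hairs on the edge, the first as in $X_i$, the second
ending on $I_1$, and the third as in $X_j$. Removing the last two or the first
two hairs by (CL2A) gives $d_1d_jX_i=d_id_1X_j$.

Let $\Cn^0(n)$ and $\Cn^+(n)$ be the images of $\A(n)$ and of
$\Q[d_1,\ldots,d_n]\otimes\A(n)$ in $\Cn(n)$. Let $\Cc^0(n)\subset\Cc^+(n)$
be their completions, and let $\tau:\Ac(n)\to\Cc^0(n)$ be the projection.

\section{Drinfeld associators in $\Cc^0(3)$}\label{s:assoC}

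Drinfeld associators in $\Cc^0(3)$ and $\Cc^+(3)$ are defined by the same
equations as in $\Ac(3)$, with the operations induced from there. So $\tau$
maps associators to associators by definition. A permutation of the intervals
also permutes the $d_i$, and Lemma~\ref{l:conj} holds in $\Cc^+(3)$ with the
same proof.

Let $Y=[t^{12},t^{23}]$. By (STU) this is a diagram with one trivalent vertex
and one leg on each interval.

\begin{lemma}\label{l:ad}
In $\Cn(3)$ we have $[t^{ij},[t^{ij},Y]]=(d_i+d_j)^2\,Y$ for $i\neq j$, and
$$[t^{12},[t^{23},Y]]=[t^{23},[t^{12},Y]]=C\,Y.$$
\end{lemma}

\begin{proof}
Let $X$ be a diagram with exactly one leg on $I_3$. For $i=1,2$ add a hair to
the edge that ends in this leg, and let the hair end on $I_i$, either above or
below all legs of~$X$. Let $\eta_iX$ be the mean of these two diagrams.

The element $c=t^{11}+2t^{12}+t^{22}$ is a chord each of whose ends is summed
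over $I_1$ and $I_2$. We pass from $cX$ to $Xc$ by moving first one end and
then the other end from above $X$ to below~$X$. By (Inv) the difference caused
by each move is the difference between placing that end below and above the
leg of $X$ on~$I_3$. By (STU) this turns the chord into a hair, on the same
side in both moves. We use this side in the definition of~$\eta_i$. The other
end of the chord lies above $X$ during the first move and below $X$ during the
second. Hence $cX-Xc=2(\eta_1+\eta_2)X$. Since $t^{11}$ and $t^{22}$ are
central, we obtain
$$
[t^{12},X]=(\eta_1+\eta_2)X,\qquad\mbox{and so}\qquad
[t^{12},[t^{12},Y]]=\sum_{i,j=1}^2\eta_i\eta_jY.
$$

In $\eta_i\eta_jY$ the hair added by $\eta_j$ is inner. By
equation~(\ref{e:move}) we may move its leg to $I_i$, between the leg of $Y$
and the leg added by $\eta_i$, if we multiply by $d_j/d_i$. We are left with
an edge from $I_{3-i}$ to $I_3$ with three hairs that end on $I_i$, averaged
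over the two orders in (CL1A). This mean is $d_i^2Y$. (If the hair that comes
from $Y$ lies on the other side, apply (AS) before and after (CL1A).) Therefore
$\eta_i\eta_jY=d_id_jY$, and the sum is $(d_1+d_2)^2Y$. Permutations of the
intervals change $Y$ at most by a sign, so the first formula holds for all
$i\neq j$.

The two brackets in the second formula differ by $[Y,Y]=0$. Since
$\ad t^{13}=-\ad t^{12}-\ad t^{23}$, the first formula shows that their sum is
$\left((d_1+d_3)^2-a^2-b^2\right)Y=2CY$.
\end{proof}

\begin{coro}\label{c:form}
For every Lie series $p$ with only terms of even degree there is a series
$G\in\Q[[a^2,b^2,C]]$ such that $p(t^{12},t^{23})=G\cdot Y$ in $\Cc^+(3)$.
\end{coro}

\begin{proof}
The part of degree $2m+2$ of $p(t^{12},t^{23})$ is a linear combination of
words of length $2m$ in $\ad t^{12}$ and $\ad t^{23}$, applied to~$Y$.
Lemma~\ref{l:ad} removes the letters two at a time, with a factor $a^2$,
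$b^2$, or~$C$.
\end{proof}

\section{The weight system of $\gloo$}\label{s:W}

The Lie superalgebra $\g=\gloo$ has a basis that consists of the even matrices
$h=\frac12\mathrm{diag}(1,-1)$ and $z=\mathrm{diag}(1,1)$ and the odd
elementary matrices $\psi_+$ (upper) and $\psi_-$ (lower). The element $z$ is
central, and
$$
[h,\psi_\pm]=\pm\psi_\pm,\qquad [\psi_+,\psi_-]=z,\qquad
[\psi_\pm,\psi_\pm]=0 .
$$
The invariant form $\langle x,y\rangle=\str(xy)$ has the inverse
$$
\omega=h\otimes z+z\otimes h+\psi_-\otimes\psi_+-\psi_+\otimes\psi_- .
$$
We recall the usual construction of a weight system (\cite{Vai}, \cite{FKV}).
Put $\omega$ on each edge of a diagram, contract with the form
$\langle[\cdot,\cdot],\cdot\rangle$ at each trivalent vertex, and multiply the
remaining factors along each interval. This defines a homomorphism of algebras
$W:\A(n)\to U(\g)^{\otimes n}$. Its values are even and commute with
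$x^1+\ldots+x^n$ for all $x\in\g$, where $x^i$ denotes $x$ in the $i$-th
factor.

\begin{lemma}\label{l:W}
The map $W$ induces a homomorphism from $\Cn(n)$ to the localization of
$U(\g)^{\otimes n}$ at $z^1,\ldots,z^n$ that sends $d_i$ to $z^i$.
\end{lemma}

\begin{proof}
By means of $\langle\cdot,\cdot\rangle$ we regard the tensor of a graph as a
multilinear form with one argument for each leg. An edge with hairs whose
arguments are $x_1,\ldots,x_m$ then acts as $\ad x_1\cdots\ad x_m$. A leg on
$I_i$ that enters only through the linear form
$\lambda(x)=\langle z,x\rangle$ contributes the central factor~$z^i$. Notice
that $\lambda(x)$ is the coefficient of $h$ in $x$, and that $\lambda$ vanishes
on all brackets.

To avoid signs we check multilinear identities on even elements of
$\g\otimes R$, where $R$ is a free supercommutative algebra (\cite{DeM},
Section~1.7). These elements form an ordinary Lie algebra with a symmetric
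invariant form. For $v=\alpha\psi_++\beta\psi_-+\gamma z$ we have
$[x,v]\equiv\lambda(x)(\alpha\psi_+-\beta\psi_-)$ modulo multiples of~$z$.
Hence
\begin{equation}\label{e:xy}
[x,[y,v]]\equiv\lambda(x)\lambda(y)\,v\pmod z\qquad
\mbox{whenever }\lambda(v)=0 .
\end{equation}
If $u$ and $v$ are brackets, this gives
$\langle u,[x,[y,v]]\rangle=\lambda(x)\lambda(y)\langle u,v\rangle$. So $W$
respects (CL2A), and with it equation~(\ref{e:move}).

Equation~(\ref{e:xy}) also gives $(\ad x)^3w-\lambda(x)^2[x,w]=rz$ for some
$r\in R$. The left side is orthogonal to $x$, so $r\lambda(x)=0$. We may take
the coordinates of $x$ to be free generators of~$R$. Then $\lambda(x)$ is not a
zero divisor, and
$$(\ad x)^3=\lambda(x)^2\ad x .$$
By polarization, $W$ respects the version of (CL1A) in which the mean is taken
over all six orders of the three legs. The middle hair is inner, so the
position of its leg does not matter by equation~(\ref{e:move}). Therefore the
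mean over six orders equals the mean over the two orders in (CL1A).
\end{proof}

The matrices in the next lemma form the infinitesimal version of the reduced
Gassner representation.

\begin{lemma}\label{l:rho}
There is a continuous homomorphism
$\rho:\Cc^+(3)\to M_2(\Q[[d_1,d_2,d_3]])$ of $\Q[[d_1,d_2,d_3]]$-algebras with
$$
\rho(t^{12})=\begin{pmatrix}-a&d_1\\0&0\end{pmatrix},\quad
\rho(t^{23})=\begin{pmatrix}0&0\\d_3&-b\end{pmatrix},\quad
\rho(t^{13})=\begin{pmatrix}-d_3&-d_1\\-d_3&-d_1\end{pmatrix}.
$$
\end{lemma}

\begin{proof}
Consider the exterior algebra over $\Lambda(3)$ on
$\theta_1,\theta_2,\theta_3$, with the odd derivations
$\partial_i=\partial/\partial\theta_i$. Since
$\partial_i\theta_i+\theta_i\partial_i=1$, the formulas
$$
h^i\mapsto-\theta_i\partial_i,\qquad z^i\mapsto d_i,\qquad
\psi_+^i\mapsto\partial_i,\qquad \psi_-^i\mapsto d_i\theta_i
$$
define an action of $U(\g)^{\otimes3}$, and by Lemma~\ref{l:W} an action of
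$\Cn(3)$. For $i\neq j$ the chord $t^{ij}$ acts by
$$
-d_j\theta_i\partial_i-d_i\theta_j\partial_j
+d_i\theta_i\partial_j+d_j\theta_j\partial_i
=-(\theta_i-\theta_j)(d_j\partial_i-d_i\partial_j).
$$
The action of $\Cn(3)$ commutes with $\sum\theta_i\partial_i$ and
$\sum\partial_i$. So it preserves the module of linear forms in the $\theta_i$
whose coefficients have sum zero. In the basis $\theta_1-\theta_2$,
$\theta_2-\theta_3$ of this module we find the three matrices above. Each term
of $\omega$ contributes exactly one factor $d_i$, so the matrix of a chord
diagram of degree $m$ has homogeneous polynomial entries of degree~$m$. Hence
the action of $\Cn^+(3)$ extends to the completion.
\end{proof}

\section{Proof of Theorem~\ref{t:F}}\label{s:proof}

For $G\in\Q[[d_1,d_2,d_3]]$ let
$$L(G)=\cosh(Gk)+d_1d_3\,\frac{\sinh(Gk)}{k}.$$
Only even powers of $k$ occur, so this is a power series in $d_1,d_2,d_3$. Its
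constant term is~$1$.

\begin{prop}\label{p:trace}
If $\exp(G\cdot Y)\in\Cc^+(3)$ satisfies equations~(\ref{e:hex})
and~(\ref{e:inv}), then $G$ is a solution of equation~(\ref{e:F}).
\end{prop}

\begin{proof}
Define two matrices of rank one, with traces $a$ and $b$, by
$$
P=-\rho(t^{12})=\binom10\,(a,\,-d_1),\qquad
Q=\rho(t^{23})+b=\binom{b}{d_3}\,(1,\,0).
$$
The matrix
$$
K=\rho(Y)=QP-PQ=\begin{pmatrix}d_1d_3&-d_1b\\ d_3a&-d_1d_3\end{pmatrix}
$$
satisfies $K^2=d_1d_3(d_1d_3-ab)=k^2$. Hence $M=\rho(\exp(G\cdot Y))$ and its
inverse are
$$M^{\pm1}=\cosh(Gk)\pm\frac{\sinh(Gk)}{k}\,K .$$
The upper left entry of $M$ is $L(G)$. From $(a,-d_1)\binom{b}{d_3}=d_2s$ and
$K\binom{b}{d_3}=\binom{0}{d_2d_3s}$ we obtain
\begin{equation}\label{e:PQ}
\tr(M^{-1}QMP)=L(G)\cdot(a,\,-d_1)\,M^{-1}\binom{b}{d_3}=d_2s\,L(G)^2 .
\end{equation}

Now apply $\rho$ to Lemma~\ref{l:conj} and take traces. We have
$\rho(-t^{23})=b-Q$ and $\rho(t^{13}+t^{23})=P-s$, and the eigenvalues of
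$\rho(t^{13})$ are $0$ and $-d_1-d_3$. Since $s-b=d_1$, the result is
$$
\tr\left(M^{-1}e^{-Q}M\,e^{P}\right)=e^{d_1}+e^{-d_3}.
$$
On the other hand, $P^2=aP$ and $Q^2=bQ$ imply $e^P=1+e^{a/2}\varphi(a)P$ and
$e^{-Q}=1-e^{-b/2}\varphi(b)Q$. So equation~(\ref{e:PQ}) gives
$$
\tr\left(M^{-1}e^{-Q}M\,e^{P}\right)
=e^a+e^{-b}-e^{(a-b)/2}\varphi(a)\varphi(b)\,d_2s\,L(G)^2 .
$$
Compare the two values and divide by $e^{(a-b)/2}=e^{(d_1-d_3)/2}$. With
$a+b=s+d_2$ and $d_1+d_3=s-d_2$ we find
$$
\varphi(a)\varphi(b)\,d_2s\,L(G)^2
=2\cosh\frac{s+d_2}{2}-2\cosh\frac{s-d_2}{2}
=d_2s\,\varphi(d_2)\varphi(s).
$$
Cancel $d_2s$ and take square roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:F}]
Since $d_1d_3$ divides $k^2$, we can write
$$L(G)=1+d_1d_3\Big(G+\sum_{m\geq2}c_mG^m\Big)$$
with homogeneous polynomials $c_m$ of degree $2m-2$. So $L(G)-L(G')$ is the
product of $d_1d_3(G-G')$ and a series with constant term~$1$. Therefore
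equation~(\ref{e:F}) has at most one solution.

Let $\Psi\in\Ac(3)$ be any even horizontal group-like associator; there is one
by Fact~\ref{f:Dri}. By Corollary~\ref{c:form} we have
$\tau(\Psi)=\exp(F\cdot Y)$ for some $F\in\Q[[a^2,b^2,C]]$. By
Proposition~\ref{p:trace} this series solves equation~(\ref{e:F}), so it is the
unique solution. This proves part~(2). Part~(3) follows from the same
proposition.

Finally, exchanging $d_1$ and $d_3$ preserves equation~(\ref{e:F}), and hence
it fixes~$F$. It also fixes $C$ and exchanges $a^2$ and $b^2$. These three
polynomials are algebraically independent, because $a$, $b$, $d_1+d_3$ are
linearly independent and $2C=(d_1+d_3)^2-a^2-b^2$. So $F$ is symmetric as a
series in $a^2$ and $b^2$, that is, $F\in\Q[[C,D,E]]$. This proves part~(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:F}]
Let $S=\sinh(Fk)/k$, $L=\cosh(Fk)+d_1d_3S$, and $L'=\cosh(Fk)-d_2sS$. The
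identity $\cosh^2-\sinh^2=1$ gives $d_2s\,L^2+d_1d_3\,L'^2=ab$. By
equation~(\ref{e:F}) this implies
$$
d_1d_3\,\varphi(a)\varphi(b)\,L'^2
=4\sinh\frac a2\sinh\frac b2-4\sinh\frac{d_2}2\sinh\frac s2
=4\sinh\frac{d_1}2\sinh\frac{d_3}2 .
$$
Hence $L'=\sqrt{\varphi(d_1)\varphi(d_3)/(\varphi(a)\varphi(b))}$, and
$S=(L-L')/(ab)$ has the stated value. The sum in the corollary is the Taylor
series of $\operatorname{arsinh}$.
\end{proof}

\begin{remark}
The series $F$ has an elementary meaning, which is not needed above. For small
positive numbers $d_i$ consider the Euclidean triangle with sides $a$, $b$,
$d_1+d_3$. By Heron's formula its area $A$ satisfies $A^2=-k^2$. Let $\alpha$
be its angle between the sides $a$ and $b$, and let $\alpha'$ be the
corresponding angle of the triangle with the same sides in the plane of
curvature~$-1/4$. By the half-angle formulas the two sides of
equation~(\ref{e:F}) are
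$$
\frac{\cos(\alpha/2-FA)}{\cos(\alpha/2)}\qquad\mbox{and}\qquad
\frac{\cos(\alpha'/2)}{\cos(\alpha/2)} .
$$
So $F=(\alpha-\alpha')/(2A)$, and the constant term $1/24$ expresses
Legendre's theorem on small triangles.
\end{remark}

\begin{thebibliography}{DeM}

\bibitem[BN1]{BN1} D.\ Bar-Natan, {\em On the Vassiliev knot invariants},
Topology {\bf 34} (1995), 423--472.

\bibitem[BN2]{BN2} D.\ Bar-Natan, {\em On associators and the
Grothendieck--Teichm\"uller group I}, Selecta Math.\ (N.S.) {\bf 4} (1998),
183--212.

\bibitem[DeM]{DeM} P.\ Deligne and J.\ W.\ Morgan, {\em Notes on supersymmetry
(following Joseph Bernstein)}, in: Quantum fields and strings: a course for
mathematicians, Vol.~1, Amer.\ Math.\ Soc., Providence (1999), 41--97.

\bibitem[Dri]{Dri} V.\ G.\ Drinfeld, {\em On quasitriangular quasi-Hopf
algebras and a group closely connected with
$\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math.\ J.\ {\bf 2} (1991),
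829--860.

\bibitem[FKV]{FKV} J.\ M.\ Figueroa-O'Farrill, T.\ Kimura, and A.\ Vaintrob,
{\em The universal Vassiliev invariant for the Lie superalgebra $\gloo$},
Commun.\ Math.\ Phys.\ {\bf 185} (1997), 93--127.

\bibitem[Fu1]{Fu1} H.\ Furusho, {\em The $\ell$-adic hypergeometric function
and associators}, arXiv:2107.04733.

\bibitem[Fu2]{Fu2} H.\ Furusho, {\em Quantum dilogarithm and associators},
arXiv:2611.41173.

\bibitem[Kur]{Kur} V.\ Kurlin, {\em Compressed Drinfeld associators},
J.\ Algebra {\bf 292} (2005), 184--242.

\bibitem[Lie]{Lie} J.\ Lieberum, {\em The Drinfeld associator of $\gloo$}, in:
Quantum groups, IRMA Lect.\ Math.\ Theor.\ Phys.\ {\bf 12}, Eur.\ Math.\ Soc.,
Z\"urich (2008). We follow the numbering of arXiv:math/0204346.

\bibitem[Mar]{Mar} I.\ Marin, {\em Caract\`eres de rigidit\'e du groupe de
Grothendieck--Teichm\"uller}, arXiv:math/0502117.

\bibitem[Vai]{Vai} A.\ Vaintrob, {\em Vassiliev knot invariants and Lie
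$S$-algebras}, Math.\ Res.\ Lett.\ {\bf 1} (1994), 579--595.

\end{thebibliography}
\end{document}
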